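# The Price of Design-Invariant Estimands in Master Protocol Trials with Re-enrollment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The estimand of a master protocol trial should not change when the randomization ratio does. Once participants can re-enroll, the usual per-episode estimand fails this requirement, because earlier assignments determine who returns and with what history. We determine exactly what it costs to meet the requirement. For any finite menu of sequentially randomized designs, we characterize the local minimax variances that a single estimand can attain under all designs in the menu. The lower bound covers every estimator and every estimand that equals the treatment effect when that effect is constant. An explicit weighted estimand attains the bound and admits cluster-robust inference. With many episodes the cost follows a sharp exponential law. If an estimand has the precision of $M$ episodes per participant under ratio $p$, then under ratio $q$ its variance is at least a constant times $M^{-2}\exp\{M\,\mathrm{KL}(p\|q)\}$, and this order is attained. The cost remains exponential if invariance is only approximate, or if carryover is absent. Randomizing each participant from a personal Pólya urn reduces it to a polynomial of optimal order. With few episodes the cost can be small: for the two ratios used in the SIMPLIFY trial it is 3.7% in variance.

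**Keywords:** Causal excursion effects; Estimands; Minimax lower bounds; Platform trials; Sequential randomization.

## 1 Introduction

Master protocols evaluate several therapies within one trial, and their allocation probabilities change as substudies open, fill and close (Woodcock and LaVange, 2017). These changes are operational, so they should not alter the question that the trial answers. For participants who are randomized once, Qian et al. (2025) achieved this by defining effects on the entire concurrently eligible (ECE) population.

Wan et al. (2026) extended the ECE approach to participants who re-enroll. Building on Kahan et al. (2022), they proposed the per-episode added effect and developed robust estimators for it. They had two aims: to gain precision from the later episodes, and to keep the estimand free of the randomization ratios. Their estimators achieve the first aim. The second is not achieved, as Section 2.1 shows in their own simulation model. The population at a later episode is produced by the earlier randomizations, so it depends on their ratios.

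The same difficulty is known in micro-randomized trials, where each participant may be randomized hundreds of times. The standard estimand there is the causal excursion effect (Boruvka et al., 2018). Guo et al. (2021) showed that its qualitative conclusions can change with the randomization probability.

Invariance alone is easy to obtain. One can discard the later episodes, or fix a reference design and reweight to it. The first option wastes data, and the second can have a very large variance. The question is whether some better estimand is both invariant and precise.

Existing theory does not answer this question. Lower bounds for off-policy evaluation concern a target that is specified in advance (Jiang and Li, 2016; Hu and Wager, 2023), as does design optimization for several longitudinal targets (Zhang and van der Laan, 2026). Work that chooses the estimand for its precision considers weighted averages under one assignment mechanism (Crump et al., 2006; Li et al., 2018; Li and Li, 2019; McClean et al., 2025). To our knowledge, no earlier bound ranges over all estimands and several sequential designs at once.

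We make three contributions. First, we find the exact set of attainable variances for any finite menu of designs, together with an optimal estimand and its estimator. Covariates, eligibility rules and selective re-enrollment are unrestricted, and the competing estimands need not be linear or even continuous. Second, we show that the two aims above conflict at a sharp exponential rate as the number of episodes grows. Third, we show that a change of randomization scheme makes the cost polynomial, and we find the optimal order.

Section 2 gives the motivating example and the definitions. Section 3 develops estimation and the exact characterization. Section 4 treats trials with many episodes, Section 5 returns to SIMPLIFY, and Section 6 discusses scope. All proofs are in the Supplementary Materials.

## 2 Motivating Trial, Setup, and Estimand

### 2.1 The SIMPLIFY trial

SIMPLIFY studied discontinuation of hypertonic saline (HS) and of dornase alfa (DA) in cystic fibrosis, using one substudy for each therapy (Mayer-Hamblett et al., 2023). Participants taking both therapies entered the HS substudy first with probability $p$, and could later re-enroll in the other substudy. The trial used $p=1/2$ and subsequently $p=3/4$. Allocation within each substudy was 1:1.

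Three groups of person-episodes inform the HS comparison:

- **A:** first episodes of participants taking HS only;
- **B:** first episodes of participants taking both therapies;
- **C:** second episodes of participants who began in the DA substudy.

In the simulation model of Wan et al. (2026), the expected numbers of these episodes per participant are $0.03$, $0.73$ and $0.73\times0.58\,(1-p)$. The corresponding effects are $-2$, $-4.4$ and $-2.45$. The per-episode added effect is therefore

$$
-\frac{0.03\times2+0.73\times4.4+0.4234\,(1-p)\times2.45}{0.76+0.4234\,(1-p)}.
$$

At their average allocation, $p=13/24$, this reproduces their reported value of $-3.928$. It equals $-3.90$ at $p=1/2$ and $-4.08$ at $p=3/4$. The gap exceeds the standard deviations, 0.13 to 0.14, of their adjusted estimators at $n=600$. If the effects were $1$, $1$ and $-5$, the two ratios would give opposite signs.

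### 2.2 Setup

Consider $n$ independent participants, $J$ arms and at most $T$ episodes. We suppress the participant index when possible. A participant enters with history $H_1=W_1$, the baseline covariates. At episode $t$ the participant receives a substudy $S_t$ from a finite set and an arm $A_t$, and has a bounded outcome, scaled so that $Y_t\in[0,1]$. The participant then either leaves or returns with history $H_{t+1}=(H_t,S_t,A_t,Y_t,W_{t+1})$. Sums over $t$ for a participant run over attended episodes. Let $\mathcal H_t$ be the space of episode-$t$ histories, and let $\mathcal H$ be the disjoint union of these spaces.

A *population* $P$ consists of

- the law of $W_1$;
- outcome kernels $Q(dy\mid h,a)$;
- re-enrollment kernels $G(\cdot\mid h,s,a,y)$, which give the law of the next covariates or of leaving.

A *design* $\pi$ consists of assignment probabilities $\pi(s,a\mid h)$. We write $\pi_a(h)=\sum_s\pi(s,a\mid h)$.

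**Assumption 1 (Sequential randomization).** Assignments are drawn from the known probabilities $\pi(\cdot\mid H_t)$, independently of potential outcomes and potential re-enrollment decisions given $H_t$. The nonzero probabilities of each design are bounded away from zero. The population is the same under every design.

Zero probabilities are allowed and encode eligibility. Re-enrollment may depend on past treatments, past outcomes and unmeasured factors.

Let $L_\pi(h)$ be the product of the probabilities of the past assignments recorded in $h$. Let $\nu_P$ be the finite measure on $\mathcal H$ obtained by composing the kernels of $P$ with counting measure on assignments. As in the g-formula (Robins, 1986), population and design then separate:

$$
\mathbb E_{P,\pi}\sum_t f(H_t)=\int f\,L_\pi\,d\nu_P. \tag{1}
$$

### 2.3 Estimand

Fix two arms $j$ and $k$. Let $\mu_P(h,a)$ and $\sigma_P^2(h,a)$ be the mean and variance of $Q(\cdot\mid h,a)$. The mean added effect among attendees with history $h$ is

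$$\tau_P(h)=\mu_P(h,j)-\mu_P(h,k).$$

**Definition 1 (Calibrated estimand).** An estimand is any real function $\theta(P)$ of the population. It is *calibrated* if $\theta(P)=c$ whenever $\tau_P(h)=c$ for all $h$. It is used *invariantly* over a menu of designs if the same function is the target under each of them.

Calibration is a minimal requirement for a summary of added effects. It is met by quantiles of $\tau_P$, and by weighted averages whose weights may depend on $P$ or be negative.

For a bounded function $w\ge0$, the *history-weighted estimand* is

$$
\theta_w(P)=\frac{\int w\,\tau_P\,d\nu_P}{\int w\,d\nu_P}.
$$

If the denominator vanishes, we use $w\equiv1$ instead. By (1), the per-episode added effect under design $\pi$ is $\theta^\pi:=\theta_w$ with $w=L_\pi I(\pi_j\pi_k>0)$. Its dependence on the design comes through this weight.

We measure precision as in a sample size calculation, near a population with a constant effect.

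**Assumption 2 (Planning population).** Under $P_0$, the effect $\tau_{P_0}(h)=\tau_0$ is constant, and $\sigma_0^2(h,a)\ge\eta>0$ for all $h$ and $a\in\{j,k\}$.

A subscript 0 refers to $P_0$. Let $\mathcal U_\delta$ be the set of populations whose initial law and kernels have densities in $[1-\delta,1+\delta]$ relative to those of $P_0$.

**Definition 2 (Local minimax variance).** With the infimum taken over all estimators,

$$
V(\theta,\pi)=\lim_{\delta\downarrow0}\ \liminf_{n\to\infty}\ \inf_{\hat\theta}\ \sup_{P\in\mathcal U_\delta} n\,\mathbb E_{P,\pi}\{\hat\theta-\theta(P)\}^2 .
$$

## 3 Estimation and Inference

### 3.1 Estimation

Suppose $w$ vanishes wherever $L_\pi\pi_j\pi_k=0$. Split the participants into two halves, and for each half fit a working model $\hat\mu(h,a)\in[0,1]$ on the other half. Put $\omega_t=w(H_t)/L_\pi(H_t)$. The augmented inverse probability weighted contrast (Robins et al., 1994) is

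$$
D_t(\hat\mu)=\hat\mu(H_t,j)-\hat\mu(H_t,k)+\frac{I(A_t=j)\{Y_t-\hat\mu(H_t,j)\}}{\pi_j(H_t)}-\frac{I(A_t=k)\{Y_t-\hat\mu(H_t,k)\}}{\pi_k(H_t)}.
$$

Terms with $w(H_t)=0$ are omitted. The estimator is

$$
\hat\theta_w=\frac{\sum_i\sum_t\omega_{i,t}D_{i,t}(\hat\mu)}{\sum_i\sum_t\omega_{i,t}},
$$

set to zero if the denominator is zero.

### 3.2 Asymptotic theory

The *information density* of a design at the planning population is

$$
\iota_\pi(h)=\frac{L_\pi(h)}{\sigma_0^2(h,j)/\pi_j(h)+\sigma_0^2(h,k)/\pi_k(h)},
$$

with $\iota_\pi(h)=0$ if $L_\pi\pi_j\pi_k=0$ at $h$. It is bounded, and bounded away from zero where it is positive. The first result uses standard arguments and supplies the estimators needed later.

**Theorem 1.** *Let Assumption 1 hold.*

*a) Let $P$ be any population with $\int w\,d\nu_P>0$, and let $w$ be as in Section 3.1. Suppose that, for $a\in\{j,k\}$, $\hat\mu(\cdot,a)$ converges in probability in $L^2(L_\pi\nu_P)$ to some $\mu^*(\cdot,a)$, which may be misspecified. Then $\sqrt n\{\hat\theta_w-\theta_w(P)\}\to N(0,\operatorname{Var}\phi)$ in distribution, where*

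$$
\phi=\frac{\sum_t\omega_t\{D_t(\mu^*)-\theta_w(P)\}}{\int w\,d\nu_P}.
$$

*The sample variance of the plug-in values of $\phi$ across participants is a consistent cluster-robust estimator of $\operatorname{Var}\phi$.*

*b) Under Assumption 2, for every bounded $w\ge0$ with $\int w\,d\nu_0>0$,*

$$
V(\theta_w,\pi)=\frac{\int w^2/\iota_\pi\,d\nu_0}{(\int w\,d\nu_0)^2}, \tag{2}
$$

*with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. In part a), $\operatorname{Var}\phi$ equals (2) when $P=P_0$ and $\mu^*=\mu_0$.*

### 3.3 Attainable variances over all estimands

Consider a menu $\pi^1,\dots,\pi^m$ with information densities $\iota_1,\dots,\iota_m$, and target variances $v_1,\dots,v_m\in(0,\infty)$. Let $\mathcal H_*=\{h:\min_r\iota_r(h)>0\}$. For a probability vector $\lambda$, define

$$
w_\lambda(h)=I(h\in\mathcal H_*)\Big\{\sum_{r=1}^m\frac{\lambda_r}{v_r\,\iota_r(h)}\Big\}^{-1},\qquad F(\lambda)=\int w_\lambda\,d\nu_0 .
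$$

The function $F$ is continuous and convex. Let $\lambda^*$ minimize it, and put $F^*=F(\lambda^*)$.

**Theorem 2.** *Let Assumptions 1 and 2 hold.*

*a) A calibrated estimand $\theta$ with $V(\theta,\pi^r)\le v_r$ for all $r$ exists if and only if $F^*\ge1$.*

*b) If $F^*>0$, then*

$$
\min_{\theta\ \mathrm{calibrated}}\ \max_r\ \frac{V(\theta,\pi^r)}{v_r}=\frac1{F^*},
$$

*and the minimum is attained by $\theta_w$ with $w=w_{\lambda^*}$.*

History-weighted estimands thus form a complete class. Any other calibrated estimand that has finite variance on the menu can be replaced by one of them without loss of precision under any design. The optimal estimand has nonnegative weights, so it always lies between the smallest and largest conditional effects.

For $m=1$ the optimal weight is $\iota_\pi$, a longitudinal form of the weight of Crump et al. (2006), and the variance is $(\int\iota_\pi\,d\nu_0)^{-1}$. If each $v_r$ is set to this single-design optimum, $1/F^*$ is the *price of invariance*. The harmonic mean in $w_\lambda$ resembles the weights of Li and Li (2019), but it is taken over designs rather than arms.

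The lower bound rests on a simple idea. We raise the effect from $\tau_0$ to $\tau_0+\varepsilon$ in $m$ stages. Stage $r$ acts mainly on histories about which design $r$ has little information. A calibrated estimand must move by $\varepsilon$ in total, yet at each stage it can move only as far as the corresponding trial can detect.

## 4 Trials with Many Episodes

In this section there are no substudies, and $\sigma_0^2(h,a)=\sigma^2$ is constant. Covariates and re-enrollment remain arbitrary unless stated otherwise. *Full retention* means that, under $P_0$, everyone attends all $T$ episodes.

A *fixed-ratio design* $p$ assigns arm $a$ with probability $p_a>0$ at every episode. A single-episode trial with this ratio has variance $v_p=\sigma^2(1/p_j+1/p_k)$. The *effective number of episodes* of an estimand is

$$
e(\theta,p)=v_p/V(\theta,p).
$$

By (2), $e(\theta^p,p)$ is the expected number of episodes attended. The per-episode added effect therefore uses every episode fully under its own design.

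### 4.1 The exponential cost of invariance

To allow approximate invariance, call two calibrated estimands $\theta$ and $\theta'$ *$\gamma$-close* if, for all $P$,

$$
|\theta(P)-\theta'(P)|\le\gamma\{\sup_h\tau_P(h)-\inf_h\tau_P(h)\}.
$$

Exact invariance is the case $\gamma=0$. The case $\gamma=1$ places no restriction on history-weighted estimands.

**Theorem 3.** *Let $p\ne q$ be fixed-ratio designs, let $K=\sum_ap_a\log(p_a/q_a)$, and let $0\le\gamma<1$. There are constants $c,C>0$, depending only on $(p,q,\gamma)$, such that the following hold for all $M\ge C$.*

*a) For every $T$, every re-enrollment mechanism, and all $\gamma$-close calibrated estimands,*

$$
e(\theta,p)\ge M\quad\Longrightarrow\quad \frac{V(\theta',q)}{v_q}\ \ge\ \frac{c}{M^2}\exp\{(1-\gamma)^2KM\}.
$$

*b) Suppose retention is full, with $T\ge CM$ if $\gamma=0$ and $T\ge CM^3$ otherwise. Then there are $\gamma$-close calibrated estimands with*

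$$
e(\theta,p)\ge M\quad\text{and}\quad\frac{V(\theta',q)}{v_q}\ \le\ \frac{C}{M^2}\exp\{(1-\gamma)^2KM\}.
$$

Thus a quantity that one trial estimates with the benefit of many episodes requires exponentially many participants in a trial with any other fixed ratio. Exponential growth is familiar for specified targets (Jiang and Li, 2016), and the Kullback–Leibler exponent is familiar from importance sampling (Chatterjee and Diaconis, 2018). Theorem 3 shows that no choice of estimand avoids it.

For $\gamma=0$, the estimand in part b) modifies $\theta^p$ in one way. It drops an episode when the log likelihood ratio of the preceding assignments, for $p$ against $q$, exceeds about $KM$.

If precision is required under both designs, the benefit of re-enrollment has a ceiling.

**Corollary 1.** *Let $p\neq q$, let $\beta=\sum_a\sqrt{p_aq_a}$, and let $e^*$ be the largest value of $\min\{e(\theta,p),e(\theta,q)\}$ over calibrated $\theta$. Then*

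$$
e^*\le\sum_{t=0}^{T-1}\beta^t<\frac1{1-\beta}.
$$

*Under full retention, $e^*\ge\sum_{t=0}^{T-1}\beta^{2t}$.*

The two bounds differ by less than a factor of two. For two arms with ratios 1:1 and 3:1, $\beta=0.966$. With $T=2$ and full retention, an invariant estimand keeps at least 1.93 of the two episodes. For no $T$ can it keep 30.

**Remark 1 (No carryover).** Selective re-enrollment alone produces the obstruction. Suppose that under $P_0$ there are no covariates, all outcomes are independent and identically distributed, and participants return with a constant probability below one. Then Theorem 3a) and the upper bound in Corollary 1 still hold if the model is restricted to potential outcomes that do not depend on earlier treatments.

**Remark 2 (Policy effects).** Contrasts of "always $j$" with "always $k$" need not be calibrated. At the planning population of Remark 1, however, they increase by $\varepsilon$ when all arm-$j$ means do. Every estimand with this property obeys Theorem 3a) with $\gamma=0$, after replacing $M$ in the conclusion by $Mp_k/(p_j+p_k)$ and adjusting the constants.

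### 4.2 A discounted estimand

When the ratio may also change between episodes, the optimal estimand has a closed form. Let $J=2$ and $0<\alpha\le1/2$. Let $\Pi_\alpha$ contain all designs, including history-dependent ones, with $\alpha\le\pi_j(h)\le1-\alpha$.

**Corollary 2.** *Suppose that under $P_0$ the probability of returning after episode $t$, given $(H_t,A_t)$, depends only on $t$. Let $\zeta_t$ be the probability of attending episode $t$, and let $\rho=4\alpha(1-\alpha)$. Then*

$$
\min_{\theta\ \mathrm{calibrated}}\ \sup_{\pi\in\Pi_\alpha}V(\theta,\pi)=\frac{4\sigma^2}{\sum_{t=1}^T\zeta_t\rho^t}.
$$

*The minimum is attained by $\theta_w$ with $w=(\rho/2)^t$ on $\mathcal H_t$.*

This estimand is the per-episode added effect under 1:1 randomization, with episode $t$ discounted by $\rho^t$. Specifying it requires only $\alpha$.

### 4.3 Urn randomization

The design itself can be chosen to make other trials' targets accessible. Suppose one trial must estimate $\theta^p$ for every $p$ in $\mathcal P_\alpha=\{p:\min_ap_a\ge\alpha\}$, where $0<\alpha<1/J$. Under full retention, a fixed ratio $q$ gives

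$$
V(\theta^p,q)=\frac{v_q}{T^2}\sum_{t=0}^{T-1}\Big(\sum_a\frac{p_a^2}{q_a}\Big)^t,
$$

which is exponential in $T$ for every $p\neq q$.

Instead, give each participant a Pólya urn. After $t$ episodes, of which $n_a$ were on arm $a$, assign arm $a$ with probability $(n_a+1/2)/(t+J/2)$.

**Theorem 4.** *Under full retention there are $c,C>0$, depending only on $(J,\alpha)$, such that for all $T\ge2$,*

$$
c\,\sigma^2T^{(J-3)/2}\le\inf_\pi\sup_{p\in\mathcal P_\alpha}V(\theta^p,\pi)\le\sup_{p\in\mathcal P_\alpha}V(\theta^p,\pi^{\rm urn})\le C\sigma^2T^{(J-3)/2}.
$$

*The infimum is over all designs, including those that depend on a participant's past outcomes.*

With two arms, one trial can therefore estimate the effect for every ratio in $\mathcal P_\alpha$, with a variance that decreases as $T^{-1/2}$. With three or more arms, no design makes the worst-case variance tend to zero as episodes are added. The urn is the coding rule of Krichevsky and Trofimov (1981), and the lower bound adapts the volume argument of Rissanen (1984).

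## 5 Application: SIMPLIFY Trial

We apply Theorem 2 to the menu $p\in\{1/2,3/4\}$ of Section 2.1. The planning population has the group sizes given there, a constant effect and a common variance $\sigma^2$. The figures below are design calculations and use no trial outcomes.

In units of $\sigma^{-2}$, the information in groups A, B and C is

$$
\frac{0.03}{4},\qquad \frac{0.73\,p}{2(1+p)},\qquad \frac{0.4234\,(1-p)}{4}.
$$

Setting each $v_r$ to its single-design optimum gives $F^*=0.965$. The minimizer puts weight about $0.565$ on $p=1/2$.

**Table 1.** Group weights and variances $V/\sigma^2$ for the HS comparison.

| Estimand | A | B | C | $V$ at $p=1/2$ | $V$ at $p=3/4$ |
|---|---|---|---|---|---|
| First episode only | 0.039 | 0.961 | 0 | 7.79 | 6.11 |
| Added effect defined at $p=1/2$ | 0.031 | 0.751 | 0.218 | 5.66 | 5.53 |
| Added effect defined at $p=3/4$ | 0.035 | 0.843 | 0.122 | 6.28 | 5.27 |
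| Optimal invariant estimand | 0.042 | 0.754 | 0.204 | 5.69 | 5.44 |
| Best estimand for each design separately | – | – | – | 5.49 | 5.25 |

The price of invariance is 3.7%. The optimal invariant estimand has 27% and 11% less variance than the first-episode estimand under the two ratios. Freezing the added effect at $p=1/2$ does almost as well, whereas freezing it at $p=3/4$ does not.

Invariance to the trial format is more demanding. If the menu includes a design in which everyone eligible enters the HS substudy first, group C lies outside $\mathcal H_*$. By Theorem 2, no invariant calibrated estimand that is estimable at the root-$n$ rate across this menu can then gain precision from second episodes.

## 6 Discussion

Precision from re-enrollment and invariance to the design are competing goals, and Theorem 2 gives the exact trade-off between them. In practice, a protocol can list the designs over which its estimand should be stable, compute the weights from planning values, and fix them in advance. Incorrect planning values affect efficiency but not the validity of Theorem 1a).

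With few episodes and moderate changes of ratio, little precision need be lost. With many episodes, investigators must accept a design-specific estimand, limit the contribution of later episodes, or vary the allocation across participants as the urn does.

The results have three limits. First, optimality is established near populations with a constant conditional effect. Elsewhere inference remains valid, but effect heterogeneity adds variance. Second, we assume bounded outcomes and independent randomization across participants. Third, structural restrictions, such as a Markov or rapidly mixing model for both outcomes and participation, shrink the model and may lower the cost. The trade-off under such restrictions remains open.

## References

Boruvka, A., Almirall, D., Witkiewitz, K. and Murphy, S. A. (2018). Assessing time-varying causal effect moderation in mobile health. *JASA* 113, 1112–1121.

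Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Annals of Statistics* 24, 2524–2535.

Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. *Annals of Applied Probability* 28, 1099–1135.

Crump, R. K., Hotz, V. J., Imbens, G. W. and Mitnik, O. A. (2006). Moving the goalposts: addressing limited overlap in the estimation of average treatment effects by changing the estimand. NBER Technical Working Paper 330.

Guo, F. R., Richardson, T. S. and Robins, J. M. (2021). Discussion of "Estimating time-varying causal excursion effect in mobile health with binary outcomes". arXiv:2103.02323.

Hodges, J. L. and Lehmann, E. L. (1951). Some applications of the Cramér–Rao inequality. *Proceedings of the Second Berkeley Symposium*, 13–22.

Hu, Y. and Wager, S. (2023). Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. *Annals of Statistics* 51; arXiv:2110.12343.

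Jiang, N. and Li, L. (2016). Doubly robust off-policy value evaluation for reinforcement learning. *ICML*; arXiv:1511.03722.

Kahan, B. C., White, I. R., Hooper, R. and Eldridge, S. (2022). Re-randomisation trials in multi-episode settings: estimands and independence estimators. *Statistical Methods in Medical Research* 31.

Krichevsky, R. E. and Trofimov, V. K. (1981). The performance of universal encoding. *IEEE Transactions on Information Theory* 27, 199–207.

Li, F. and Li, F. (2019). Propensity score weighting for causal inference with multiple treatments. *Annals of Applied Statistics* 13, 2389–2415.

Li, F., Morgan, K. L. and Zaslavsky, A. M. (2018). Balancing covariates via propensity score weighting. *JASA* 113, 390–400.

Mayer-Hamblett, N. et al. (2023). Discontinuation versus continuation of hypertonic saline or dornase alfa in modulator treated people with cystic fibrosis (SIMPLIFY). *Lancet Respiratory Medicine* 11, 329–340.

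McClean, A. et al. (2025). Longitudinal weighted and trimmed treatment effects with flip interventions. arXiv:2506.09188.

Qian, Y. et al. (2025). From estimands to robust inference of treatment effects in master protocol trials. arXiv:2411.12944.

Rissanen, J. (1984). Universal coding, information, prediction, and estimation. *IEEE Transactions on Information Theory* 30, 629–636.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Mathematical Modelling* 7, 1393–1512.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *JASA* 89, 846–866.

Wan, S., Qian, Y., Yi, Y., Mayer-Hamblett, N., Heagerty, P. J. and Ye, T. (2026). Evolving longitudinal patient histories and re-enrollment in master protocol trials. arXiv:2604.25064.

Woodcock, J. and LaVange, L. M. (2017). Master protocols to study multiple therapies, multiple diseases, or both. *New England Journal of Medicine* 377, 62–70.

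Zhang, W. and van der Laan, M. (2026). Longitudinal adaptive experimental design for learning multiple target estimands with semiparametric efficient inference. arXiv:2607.29421.

# Supplementary Materials

## Web Appendix A. Two information inequalities

The use of the Cramér–Rao inequality for biased estimators follows Hodges and Lehmann (1951). Lemma 2 is in the spirit of the constrained risk inequality of Brown and Low (1996), with the constraints coming from different experiments.

Fix $\delta\in(0,1)$ and put $\varepsilon=\delta\eta$. For a function $b(h,a)$, $a\in\{j,k\}$, with $|b|\le\varepsilon$, let $P_b$ agree with $P_0$ except that

$$
Q_b(dy\mid h,a)=\{1+b(h,a)\,\xi\}\,Q_0(dy\mid h,a),\qquad \xi=\frac{y-\mu_0(h,a)}{\sigma_0^2(h,a)}.
$$

Since $|b\xi|\le\delta$, we have $P_b\in\mathcal U_\delta$. The outcome means under $P_b$ are exactly $\mu_0+b$. For a bounded direction $d(h,a)$, put

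$$
\mathcal I_\pi(d)=\int L_\pi(h)\sum_{a\in\{j,k\}}\frac{\pi_a(h)\,d(h,a)^2}{\sigma_0^2(h,a)}\,d\nu_0(h),\qquad \kappa_\delta=\frac{(1+\delta)^T}{1-\delta}.
$$

**Lemma 1.** *Suppose $|b|\le\varepsilon$ and $|b+\varepsilon d|\le\varepsilon$. Let $\theta$ be any estimand. If an estimator based on $n$ participants under $\pi$ has mean squared error at most $R^2$ throughout $\mathcal U_\delta$, then*

$$
|\theta(P_{b+\varepsilon d})-\theta(P_b)|\le R\big\{2+\varepsilon\sqrt{\kappa_\delta\,n\,\mathcal I_\pi(d)}\big\}.
$$

*Proof.* Let $b_u=b+ud$ for $u\in[0,\varepsilon]$, so that $|b_u|\le\varepsilon$. Relative to $P_0$, one participant's data have density $\prod_t\{1+b_u(H_t,A_t)\xi_t\}$, where the product is over attended episodes on arms $j$ and $k$. The score in $u$ is $\sum_tz_t$, with

$$
z_t=\frac{d(H_t,A_t)\,\xi_t}{1+b_u(H_t,A_t)\,\xi_t}.
$$

Under $P_{b_u}$, given $(H_t,S_t,A_t)$, the term $z_t$ has mean zero and second moment at most $d^2/\{(1-\delta)\sigma_0^2\}$. The terms are therefore orthogonal. The density is at most $(1+\delta)^T$, so by (1) the Fisher information per participant is at most $\kappa_\delta\mathcal I_\pi(d)$.

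Let $\psi(u)$ be the mean of the estimator under $P_{b_u}$. The sample density is a polynomial in $u$ with bounded coefficients and is bounded away from zero, so we may differentiate under the integral. Since the estimator has variance at most $R^2$, the Cauchy–Schwarz inequality gives

$$|\psi'(u)|\le R\sqrt{\kappa_\delta n\mathcal I_\pi(d)}.$$

Integrate over $[0,\varepsilon]$, and use $|\psi(u)-\theta(P_{b_u})|\le R$ at the two endpoints. ∎

No regularity of $\theta$ was used, since only the mean of the estimator was differentiated.

For a function $g:\mathcal H\to[0,1]$ and a design $\pi$, define the direction $d^{g,\pi}$ by

$$
d^{g,\pi}(h,j)=g(h)f(h),\qquad d^{g,\pi}(h,k)=-g(h)\{1-f(h)\},
$$

where

$$
f(h)=\frac{\sigma_0^2(h,j)/\pi_j(h)}{\sigma_0^2(h,j)/\pi_j(h)+\sigma_0^2(h,k)/\pi_k(h)}.
$$

Take $f=1$ if $\pi_j=0$, and $f=0$ if $\pi_k=0<\pi_j$. Moving a distance $u$ in this direction raises $\tau(h)$ by $ug(h)$. Direct substitution gives

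$$
\mathcal I_\pi(d^{g,\pi})=\int g^2\iota_\pi\,d\nu_0. \tag{3}
$$

**Lemma 2.** *Let $\theta_1,\dots,\theta_m$ be calibrated, with consecutive estimands $\gamma$-close, and suppose each $V_r=V(\theta_r,\pi^r)$ is finite. For any measurable $g_1,\dots,g_m\ge0$ with $\sum_rg_r=1$,*

$$
1-(m-1)\gamma\le\sum_{r=1}^m\Big(V_r\int g_r^2\,\iota_r\,d\nu_0\Big)^{1/2}.
$$

*Proof.* Let $b_0=0$ and $b_r=\varepsilon\sum_{l\le r}d^{g_l,\pi^l}$, and write $P_r=P_{b_r}$. Then $|b_r|\le\varepsilon$ and

$$\tau_{P_r}=\tau_0+\varepsilon\sum_{l\le r}g_l.$$

Calibration gives $\theta_1(P_0)=\tau_0$ and $\theta_m(P_m)=\tau_0+\varepsilon$. Each $\tau_{P_r}$ takes values in $[\tau_0,\tau_0+\varepsilon]$, so $|\theta_{r+1}(P_r)-\theta_r(P_r)|\le\gamma\varepsilon$. Telescoping yields

$$
\varepsilon\{1-(m-1)\gamma\}\le\sum_r|\theta_r(P_r)-\theta_r(P_{r-1})|.
$$

Let $V_{r,\delta}$ be the lower limit in Definition 2 at radius $\delta$. It is finite for small $\delta$. Apply Lemma 1 to the $r$th term, along a sequence of sample sizes and estimators for which $nR^2\to V_{r,\delta}$. Then $R\to0$, and by (3) the term is at most

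$$\varepsilon\Big(\kappa_\delta V_{r,\delta}\int g_r^2\iota_r\,d\nu_0\Big)^{1/2}.$$

Divide by $\varepsilon$ and let $\delta\downarrow0$. ∎

## Web Appendix B. Proofs of the main results

### Proof of Theorem 1

*Part a).* Put $B=\sum_t\omega_t$ and $N(\mu)=\sum_t\omega_tD_t(\mu)$. Both are bounded. For any fixed $\mu$, randomization gives $\mathbb E\{D_t(\mu)\mid H_t\}=\tau_P(H_t)$ wherever $w(H_t)>0$. Hence, by (1),

$$
\mathbb EB=\int w\,d\nu_P,\qquad \mathbb EN(\mu)=\int w\,\tau_P\,d\nu_P.
$$

Condition on the half used to fit $\hat\mu$. For participants in the other half, the differences $N_i(\hat\mu)-N_i(\mu^*)$ are independent with mean zero. Their second moment is at most a constant times $\sum_{a\in\{j,k\}}\int(\hat\mu-\mu^*)^2L_\pi\,d\nu_P$, which is $o_p(1)$. Their sum is therefore $o_p(\sqrt n)$, and the sum of their squares is $o_p(n)$.

The central limit theorem for $N_i(\mu^*)-\theta_w(P)B_i$, the law of large numbers and Slutsky's lemma now give both assertions.

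*Part b), upper bound.* Suppose the right side of (2) is finite. After changing $w$ on a $\nu_0$-null set, which does not affect $\theta_w$ on $\mathcal U_\delta$, we may assume that $w=0$ wherever $\iota_\pi=0$.

Under $P_0$, the terms $\omega_t\{D_t(\mu_0)-\tau_0\}$ are martingale differences. Their conditional variances are $\omega_t^2\{\sigma_0^2(H_t,j)/\pi_j+\sigma_0^2(H_t,k)/\pi_k\}$. By (1),

$$\mathbb E_0\{N(\mu_0)-\tau_0B\}^2=\int w^2/\iota_\pi\,d\nu_0.$$

This proves the claim about $\operatorname{Var}\phi$.

Now use $\hat\theta_w$ with the fixed working model $\mu_0$. This estimator is bounded. For fixed small $\delta$, Hoeffding's inequality shows that the event $n^{-1}\sum_iB_i<(1-\delta)\mathbb E_PB$ has exponentially small probability, uniformly over $\mathcal U_\delta$. Hence

$$
\limsup_n\ \sup_{P\in\mathcal U_\delta}n\,\mathbb E_P\{\hat\theta_w-\theta_w(P)\}^2\le\sup_{P\in\mathcal U_\delta}\frac{\mathbb E_P\{N(\mu_0)-\theta_w(P)B\}^2}{(1-\delta)^2(\mathbb E_PB)^2}.
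$$

On $\mathcal U_\delta$, a participant's data have density between $(1-\delta)^{2T}$ and $(1+\delta)^{2T}$ relative to $P_0$. All the variables are bounded, so the right side tends to (2) as $\delta\downarrow0$.

*Part b), lower bound.* Suppose $V(\theta_w,\pi)<\infty$. For $0\le g\le1$ and $P=P_{\varepsilon d^{g,\pi}}$,

$$
\theta_w(P)-\theta_w(P_0)=\varepsilon\,\frac{\int wg\,d\nu_P}{\int w\,d\nu_P}.
$$

Also $d\nu_P/d\nu_0\to1$ uniformly as $\delta\downarrow0$. Apply Lemma 1 and (3), and take limits as in the proof of Lemma 2. This gives

$$
\Big(\frac{\int wg\,d\nu_0}{\int w\,d\nu_0}\Big)^2\le V(\theta_w,\pi)\int g^2\iota_\pi\,d\nu_0.
$$

Taking $g=I(\iota_\pi=0)$ shows that $w=0$ almost everywhere on $\{\iota_\pi=0\}$. Taking $g$ proportional to the bounded function $w/\iota_\pi$ then gives the lower bound in (2). ∎

### Proof of Theorem 2

*Necessity.* Suppose $\theta$ is calibrated and $V(\theta,\pi^r)\le v_r$ for all $r$. Fix $\lambda$ with positive entries. On $\mathcal H_*$, set

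$$g_r=\frac{\lambda_rw_\lambda}{v_r\iota_r}.$$

Outside $\mathcal H_*$, set $g_r(h)=1$ for the first $r$ with $\iota_r(h)=0$, and set the others to zero. Then $\sum_rg_r=1$, and $g_r^2\iota_r=0$ outside $\mathcal H_*$.

Lemma 2 with $\gamma=0$, followed by the Cauchy–Schwarz inequality, gives

$$
1\le\Big\{\sum_r\Big(v_r\int g_r^2\iota_r\,d\nu_0\Big)^{1/2}\Big\}^2
\le\sum_r\frac{v_r}{\lambda_r}\int g_r^2\iota_r\,d\nu_0
=\int_{\mathcal H_*}w_\lambda^2\sum_r\frac{\lambda_r}{v_r\iota_r}\,d\nu_0=F(\lambda).
$$

By continuity, $F^*\ge1$.

*Attainment.* Suppose $F^*>0$. On $\mathcal H_*$ all the $\iota_r$ are bounded above and away from zero. Thus $F$ is differentiable on a neighborhood of the simplex, with

$$
\partial_rF(\lambda)=-\int_{\mathcal H_*}\frac{w_\lambda^2}{v_r\iota_r}\,d\nu_0,\qquad \sum_r\lambda_r\,\partial_rF(\lambda)=-F(\lambda).
$$

At $\lambda^*$, the derivative towards the $r$th vertex of the simplex is nonnegative. That is, $\partial_rF(\lambda^*)+F^*\ge0$, or

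$$\int w_{\lambda^*}^2/\iota_r\,d\nu_0\le v_rF^*.$$

By (2), $V(\theta_{w_{\lambda^*}},\pi^r)\le v_r/F^*$ for every $r$. This completes part a).

Multiplying all the $v_r$ by a constant multiplies $F^*$ by that constant. The necessity argument therefore shows that no factor below $1/F^*$ is attainable, which proves part b). ∎

### Proof of Theorem 3

For a treatment sequence $\bar a$ of length $t$, write $p(\bar a)=\prod_{u\le t}p_{a_u}$ and $\ell(\bar a)=\log\{p(\bar a)/q(\bar a)\}$. On episode-$(t+1)$ histories with this sequence, $\iota_p=p(\bar a)/v_p$.

The $\nu_0$-mass of these histories, denoted $\zeta(\bar a)$, is the probability of attending episode $t+1$ when assigned $\bar a$. Thus $\zeta(\bar a)\le1$, with equality under full retention.

*Random walk bounds.* Let $\ell_t$ be the value of $\ell$ after $t$ independent draws from $p$, with $\ell_0=0$. This is a random walk with bounded steps and mean step $K>0$. Put

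$$U(x)=\sum_{t\ge0}\mathbb P(\ell_t\le x).$$

Since $\mathbb Ee^{-\ell_t/2}=\beta^t$, where $\beta=\sum_a\sqrt{p_aq_a}<1$, Markov's inequality gives

$$
\mathbb P(\ell_t\le x)\le e^{x/2}\beta^t. \tag{4}
$$

In particular, $U$ is finite.

For $x\ge0$, let $N_x$ be the first time the walk exceeds $x$. By Wald's identity, $K\,\mathbb EN_x$ lies between $x$ and $x$ plus the largest step. By the strong Markov property, $\mathbb EN_x\le U(x)\le\mathbb EN_x+U(0)$. So there is a constant $C_0$ with

$$
x/K\le U(x)\le x/K+C_0\qquad(x\ge0). \tag{5}
$$

The strong Markov property at the first visit also shows that the expected number of visits to any interval of length one is at most $U(1)$. Summing over unit intervals, and putting $C_1=U(1)/(1-e^{-1})$, we obtain

$$
\sum_{t\ge0}\mathbb E\{e^{-\ell_t}I(\ell_t>x)\}\le C_1e^{-x},\qquad \sum_{t\ge0}\mathbb E\{e^{\ell_t}I(\ell_t\le x)\}\le C_1e^{x}. \tag{6}
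$$

Below, $M_\gamma=(1-\gamma)^2M$.

*Part a).* Put $\Lambda=V(\theta',q)/v_q$, which we may assume is finite. Take $x=K(M_\gamma-C_0-1)$, which is nonnegative for large $M$.

Apply Lemma 2 with $g_1=I(\ell\le x)$ under design $p$, and $g_2=I(\ell>x)$ under design $q$. Using $\zeta(\bar a)\le1$, $q(\bar a)=p(\bar a)e^{-\ell(\bar a)}$ and (6), we get

$$
1-\gamma\le\{U(x)/M\}^{1/2}+(\Lambda C_1e^{-x})^{1/2}.
$$

By (5),

$$\{U(x)/M\}^{1/2}\le\{(1-\gamma)^2-1/M\}^{1/2}\le1-\gamma-\frac1{2M}.$$

Therefore $\Lambda\ge e^x/(4C_1M^2)$, which is the asserted bound.

*Part b).* Take $x=K(M_\gamma+2)$ and $w=p(\bar a)\,I\{\ell(\bar a)\le x\}$. By (4) and (5), for $T\ge CM$,

$$
U_T:=\int w\,d\nu_0=\sum_{t<T}\mathbb P(\ell_t\le x)\ge M_\gamma+2-\frac{e^{x/2}\beta^T}{1-\beta}\ge M_\gamma+1.
$$

Equations (2) and (6) give

$$
\frac{V(\theta_w,p)}{v_p}=\frac1{U_T},\qquad \frac{V(\theta_w,q)}{v_q}\le\frac{C_1e^x}{U_T^2}.
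$$

For $\gamma=0$, take $\theta=\theta'=\theta_w$. This proves the claim.

For $\gamma>0$, take

$$\theta=(1-\gamma)\theta_w+\gamma\theta^p,\qquad \theta'=(1-\gamma)\theta_w+\gamma\theta^q.$$

These estimands are calibrated. They are $\gamma$-close because $\theta^p(P)$ and $\theta^q(P)$ both lie between the infimum and supremum of $\tau_P$.

Combine the estimators from the proof of Theorem 1b) with the same coefficients. For $M_\gamma\ge1$ and $T\ge16M^3$, Minkowski's inequality gives

$$
e(\theta,p)^{-1/2}\le\frac{1-\gamma}{\sqrt{M_\gamma+1}}+\frac{\gamma}{\sqrt T}\le\frac1{\sqrt M}-\frac1{4M^{3/2}}+\frac1{\sqrt T}\le\frac1{\sqrt M}.
$$

Here we used $(1+u)^{-1/2}\le1-u/4$ on $[0,1]$. In the same way,

$$\frac{V(\theta',q)}{v_q}\le\frac{2C_1e^x}{M_\gamma^2}+\frac2T\le \frac{C}{M^{2}}e^{KM_\gamma}.\qquad∎$$

### Proof of Corollary 1

Theorem 2b), with $v_1=v_p$ and $v_2=v_q$, gives

$$
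e^*=\min_{0\le\lambda\le1}\ \sum_{t=0}^{T-1}\ \sum_{|\bar a|=t}\zeta(\bar a)\,\frac{p(\bar a)q(\bar a)}{\lambda q(\bar a)+(1-\lambda)p(\bar a)}.
$$

At $\lambda=1/2$, each fraction is at most $\{p(\bar a)q(\bar a)\}^{1/2}$. These terms sum to $\beta^t$ over sequences of length $t$, which gives the upper bound.

For every $\lambda$, the denominators sum to one over sequences of length $t$. When $\zeta\equiv1$, the Cauchy–Schwarz inequality therefore shows that the inner sum is at least $\beta^{2t}$. ∎

### Proofs of Remarks 1 and 2

*Remark 1.* The perturbations $b$ used for Theorem 3a) and Corollary 1 depend on the history only through $\bar a$. Let $\zeta<1$ be the return probability, and take $\delta$ small enough that $\zeta(1+\delta)^2\le1$.

Draw the first-episode potential outcomes from $Q_b$. For $t\ge2$, draw potential outcomes $Y_t(a)$ from $Q_0$, independently over $t$ and $a$, so that they do not depend on earlier treatments. Let a participant with treatment history $\bar a$ return for episode $t$ with probability

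$$
\zeta\prod_{a\in\{j,k\}}\Big[1+b(\bar a,a)\,\frac{Y_t(a)-\mu_0}{\sigma^2}\Big].
$$

Given the observed past, the return probability is $\zeta$. Among those who return, $Y_t(a)$ has law $Q_b$. This construction generates $P_b$ without carryover, so every population used in the lower bounds belongs to the restricted model.

*Remark 2.* Repeat the proof of Lemma 2 with directions $d_r(h,j)=g_r(h)$ and $d_r(h,k)=0$. The final population raises every arm-$j$ mean by $\varepsilon$, so the estimand moves by $\varepsilon$. The information (3) is multiplied by $(p_j+p_k)/p_k$ under design $p$, and by $(q_j+q_k)/q_k$ under design $q$. The proof of Theorem 3a) then applies with the stated changes. ∎

### Proof of Corollary 2

Let $Z=\sum_t\zeta_t\rho^t$. We have $\nu_0(\mathcal H_t)=2^{t-1}\zeta_t$, so $\int w\,d\nu_0=Z/2$.

For $\pi\in\Pi_\alpha$, we have $1/\pi_j+1/\pi_k\le4/\rho$. Induction on $t$ gives

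$$\int_{\mathcal H_t}L_\pi^{-1}\,d\nu_0\le\zeta_t(4/\rho)^{t-1}.$$

Hence

$$
\int w^2/\iota_\pi\,d\nu_0\le\sigma^2\sum_t\zeta_t(\rho/2)^{2t}(4/\rho)^t=\sigma^2Z,
$$

and (2) gives $V(\theta_w,\pi)\le4\sigma^2/Z$.

For the lower bound, take the menu of $2^T$ designs that use $\pi_j=\alpha$ or $\pi_j=1-\alpha$ at each episode, regardless of history. Give them equal weights $\lambda_r$ and a common target variance $v$. On $\mathcal H_t$, the average of $1/\iota_r$ over this menu is $\sigma^2(4/\rho)(2/\rho)^{t-1}$. Thus $F(\lambda)=vZ/(4\sigma^2)$, and Theorem 2a) forces $v\ge4\sigma^2/Z$. ∎

### Proof of Theorem 4

The estimand $\theta^p$ has weight $w=p(\bar a)$, and $\int w\,d\nu_0=T$. Below, $c$ and $C$ depend only on $(J,\alpha)$ and may change from line to line.

*Upper bound.* For a sequence $\bar a$ of length $t\ge1$ with arm counts $n_a$, the urn probability is

$$
\pi^{\rm urn}(\bar a)=\frac{\Gamma(J/2)\prod_a\Gamma(n_a+1/2)}{\Gamma(1/2)^J\,\Gamma(t+J/2)}.
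$$

Stirling's formula gives $\Gamma(n+1/2)\ge c\,n^ne^{-n}$ for $n\ge0$, and $\Gamma(t+J/2)\le C\,t^{t+(J-1)/2}e^{-t}$. Consequently,

$$
\pi^{\rm urn}(\bar a)\ge c\,t^{-(J-1)/2}\prod_a(n_a/t)^{n_a}\ge c\,t^{-(J-1)/2}\,p(\bar a).
$$

Apply this to the sequences $(\bar a,j)$ and $(\bar a,k)$, and use $p_j,p_k\ge\alpha$. By (2),

$$
V(\theta^p,\pi^{\rm urn})=\frac{\sigma^2}{T^2}\sum_{t=0}^{T-1}\sum_{|\bar a|=t}\ \sum_{a\in\{j,k\}}\frac{p(\bar a)^2}{\pi^{\rm urn}(\bar a,a)}\le\frac{C\sigma^2}{T^2}\sum_{t=1}^{T}t^{(J-1)/2}\le C\sigma^2T^{(J-3)/2}.
$$

*Lower bound.* Fix any design $\pi$. For $1\le t<T$, let $E_{p,t}\subset\mathcal H_{t+1}$ be the set of histories whose arm counts satisfy

$$\sum_a(n_a/t-p_a)^2\le2/t.$$

Under design $p$, the left side has mean at most $1/t$. Markov's inequality gives $\int_{E_{p,t}}p(\bar a)\,d\nu_0\ge1/2$.

Let $x_{p,t}=\int_{E_{p,t}}L_\pi\,d\nu_0$. Since $\iota_\pi\le L_\pi/\sigma^2$, equation (2) and the Cauchy–Schwarz inequality give

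$$
V(\theta^p,\pi)\ge\frac{\sigma^2}{T^2}\sum_{t=1}^{T-1}\int_{E_{p,t}}\frac{p(\bar a)^2}{L_\pi}\,d\nu_0\ge\frac{\sigma^2}{4T^2}\sum_{t=1}^{T-1}\frac1{x_{p,t}}.
$$

Draw $p$ uniformly from the $(J-1)$-dimensional set $\mathcal P_\alpha$. A given history lies in $E_{p,t}$ only if $p$ lies in a ball of radius $\sqrt{2/t}$, which has probability at most $Ct^{-(J-1)/2}$. Since $\int_{\mathcal H_{t+1}}L_\pi\,d\nu_0=1$, the average of $x_{p,t}$ over $p$ is at most $Ct^{-(J-1)/2}$.

By Jensen's inequality, the average of $1/x_{p,t}$ is at least $c\,t^{(J-1)/2}$. Summing over $t$ gives

$$\sup_{p\in\mathcal P_\alpha}V(\theta^p,\pi)\ge c\,\sigma^2T^{(J-3)/2}.\qquad∎$$
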